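\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\cA{\mathcal A}
\def\cN{\mathcal N}
\def\cT{\mathcal T}
\def\cR{\mathcal R}
\def\cE{\mathcal E}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Global well-posedness of the MHD equations]
{Global well-posedness of the MHD equations with arbitrary magnetic Prandtl number}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the incompressible MHD equations in $\R^k\times\T^{d-k}$ are globally well-posed near a homogeneous magnetic field for any viscosity $\nu>0$ and resistivity $\mu>0$, provided that the perturbation, integrated along each line of the background field, is at most $\epsilon\sqrt{\min(\nu,\mu)/\max(\nu,\mu)}$. The Sobolev norm of the solution is bounded uniformly in $t,\nu,\mu$. For $\nu\le\mu$, we show that the factor $\sqrt{\nu/\mu}$ is optimal for such a bound.
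\end{abstract}

\maketitle

\section{Introduction}

We study the incompressible magnetohydrodynamic (MHD) system
\begin{align}\label{eq:MHD}
\left\{
\begin{array}{l}
\partial_t v-\nu\Delta v+v\cdot\nabla v+\nabla p=b\cdot\nabla b,\\
\partial_t b-\mu\Delta b+v\cdot\nabla b=b\cdot\nabla v,\\
\operatorname{div} v=\operatorname{div} b=0
\end{array}\right.
\end{align}
in $\Omega=\R^k\times\T^{d-k}$, $\T=\R/2\pi\Z$. The unknowns are the velocity $v$, the magnetic field $b$ and the pressure $p$. The ratio of the viscosity $\nu$ to the resistivity $\mu$ is the magnetic Prandtl number.

A homogeneous magnetic field $B_0$ has a stabilizing effect. For fixed $\nu>0$ and $\mu=0$, global solutions near $(0,B_0)$ were constructed in \cite{LXZ,AZ,DPZ}, among other works. For $\nu=0$ and fixed $\mu>0$, stability on $\T^3$ was obtained in \cite{JXY} under symmetry assumptions. In a plasma both coefficients are tiny and their ratio is seldom close to $1$. One would therefore like to know how the size of the admissible perturbations depends on the pair $(\nu,\mu)$.

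We take $B_0=(1,0,\dots,0)$ and write $X=(x,y)$ with $x\in\R$ and $y\in\Omega'=\R^{k-1}\times\T^{d-k}$. Set
$$
z_\pm=v\pm(b-B_0),\qquad \mu_0=\min(\nu,\mu),\qquad \mu_1=\frac{\nu+\mu}2,\qquad \mu_2=\frac{\nu-\mu}2 .
$$
With $\PP$ the Leray projection, the Els\"asser fluctuations $z=(z_+,z_-)$ satisfy
\begin{align}\label{eq:z}
\partial_t z_\pm\mp\partial_xz_\pm-\mu_1\Delta z_\pm-\mu_2\Delta z_\mp=-\PP(z_\mp\cdot\nabla z_\pm),\qquad \operatorname{div}z_\pm=0 .
\end{align}

When $\mu_2=0$, the two waves travel in opposite directions and eventually stop interacting. This leads to global solutions under a smallness condition independent of the dissipation. It was proved by Bardos-Sulem-Sulem \cite{BSS} for $\nu=\mu=0$, and by He-Xu-Yu \cite{HXY} and Cai-Lei \cite{CL} for $\nu=\mu\ge0$; see also \cite{CCJL}. The work closest to ours is that of Wei-Zhang \cite{WZ2}. For $\nu=\mu$, they obtained a global solution in $\Omega$ with $\|z_\pm(t)\|_{H^N}\le C\|z_\pm(0)\|_{H^N}$ as soon as
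\begin{align}\label{eq:WZ}
\int_\R\sup_{y}\|z(0)\|_{H^N(B((x,y),1))}\,dx\ll1 .
\end{align}
When $\mu_2\neq0$, the term $\mu_2\Delta z_\mp$ keeps converting each wave into the other. Wei-Zhang \cite{WZ1} treated the case of small $|\mu_2|/\mu_1$ in weighted H\"older spaces. For arbitrary $\nu,\mu>0$, Jiang-Ren-Zhou \cite{JRZ} recently constructed global solutions in $\R^2$ and $\R^3$ under a strong background field, with constants depending on $\nu$ and $\mu$.

This paper has two aims: (1) to extend the theorem of \cite{WZ2} to all $\nu,\mu>0$, under a smallness condition in which the coefficients enter only through their ratio; (2) to find the optimal dependence on this ratio when $\nu\le\mu$.\smallskip

Functions on $\Omega$ are regarded as periodic functions on $\R^d$, and $B(X,r)$ is a ball of $\R^d$. We define
\begin{align}\label{def:J}
J=\sup_{y}\int_\R\|z(0)\|_{H^N(B((x,y),1))}\,dx,\qquad \Lambda=\sqrt{\frac{\max(\nu,\mu)}{\min(\nu,\mu)}},
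\end{align}
with $\Lambda=1$ if $\nu=\mu=0$. By the classical local theory, divergence-free data in $H^N(\Omega)$, $N>\frac d2+1$, generate a unique maximal solution $z\in C([0,T^*),H^N(\Omega))$ for any $\nu,\mu\ge0$, and $T^*=+\infty$ if the $H^N$ norm stays bounded.

Here are our main results.

\begin{theorem}\label{thm:main}
Let $d\ge2$, $1\le k\le d$, and let $N>\frac d2+1$ be an integer. There exist $\epsilon_1,C>0$, depending only on $d,k,N$, with the following property. Assume that $\nu,\mu>0$ or $\nu=\mu=0$. If $z_\pm(0)\in H^N(\Omega)$ are divergence-free and
$$J\le \epsilon_1\Lambda^{-1},$$
then \eqref{eq:z} has a unique global solution $z\in C([0,+\infty),H^N(\Omega))$, and
\begin{align}\label{eq:bound}
\|z(t)\|_{H^N(\Omega)}\le C\|z(0)\|_{H^N(\Omega)}\qquad\text{for all }t\ge0 .
\end{align}
If $\nu=\mu$, then \eqref{eq:bound} holds for $z_+$ and $z_-$ separately.
\end{theorem}

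\begin{theorem}\label{thm:sharp}
Let $d,k,N$ be as above. For every $K\ge1$ there exists $A=A(K,d,k,N)$ with the following property. Let $\mu,\delta>0$ and $0\le\nu\le\delta^2\mu$. Assume that $\delta\mu\le1$ if $d\ge3$, and that $\delta\mu=1$ if $d=2$. Then there exist divergence-free $z_\pm(0)\in C_c^\infty(\Omega)$ such that
$$
J\le A\delta\qquad\text{and}\qquad \sup_{0\le t<T^*}\|z(t)\|_{H^N(\Omega)}>K\|z(0)\|_{H^N(\Omega)} .
$$
\end{theorem}

Several comments are in order.

\begin{itemize}
\item[1.] For $\nu=\mu$, Theorem \ref{thm:main} contains the main theorem of \cite{WZ2}. For $k\ge2$ it admits more data, because the supremum in \eqref{def:J} is outside the integral. For example, bumps of height $\epsilon/m$ centered at $(m,m,0,\dots,0)$, $m\ge1$, have $J\le C\epsilon$, while the integral in \eqref{eq:WZ} is infinite.

\item[2.] Take $\delta=\sqrt{\nu/\mu}$ in Theorem \ref{thm:sharp}. For $d\ge3$, the threshold for \eqref{eq:bound} is then of exact order $\sqrt{\nu/\mu}$ in the whole range $0<\nu\le\mu\le1$. For $d=2$, this order is optimal among conditions involving only the ratio $\nu/\mu\le1$. In particular, the theorem of \cite{WZ2} has no extension that is uniform in all $\nu,\mu$. For $d\ge3$, $\nu=0$ and any fixed $\mu>0$, no smallness condition on $J$ implies \eqref{eq:bound}. We do not claim that the solutions blow up.

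\item[3.] By scaling, for a background field of strength $\mathsf B$ our condition reads $J\le\epsilon_1\mathsf B/\Lambda$. In \cite{JRZ}, large data are allowed up to size $c(\nu,\mu)\mathsf B^{1/3}$ in $H^N$. On the other hand, \cite{JRZ} needs no integrability in $x$.

\item[4.] We do not know the optimal threshold when $\nu\gg\mu$, and we expect that the factor $\sqrt{\mu/\nu}$ can be improved there. The case $\nu>0=\mu$ is not covered.
\end{itemize}

As in \cite{WZ2}, we derive inequalities for local $L^2$ amplitudes and dominate these by explicit functions. Fluxes through characteristics are used in the spirit of \cite{HXY,CL}, and the separation of the converted part of a wave goes back to \cite{WZ1}. The new point is a comparison with the telegraph system. At frequency $r$, a wave reverses its direction at rate $|\mu_2|r^2$ and is damped at rate $\mu_0r^2$, so two waves meet about $\Lambda$ times. To exploit this without losing derivatives, we cut the high frequencies into shells of relative thickness comparable to $\Lambda^{-1}$, on which $\Delta$ is almost a scalar.

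Below, $C$ denotes constants depending only on $d,k,N$, and $\langle X\rangle=(1+|X|^2)^{1/2}$. The spectrum of a function is the support of its Fourier transform.

\section{Local energy inequality}

Until the last step of Section 4, we assume $\nu,\mu>0$ and $0<J<\infty$, and we fix $T<T^*$.

Choose an even smooth function $\omega$ on $\R^d$ such that
$$
C^{-1}\langle X\rangle^{-d-1}\le\omega\le C\langle X\rangle^{-d-1},\qquad |\nabla\omega|\le\tfrac18\omega,\qquad \operatorname{supp}\hat\omega\subset B(0,\tfrac18).
$$
It suffices to convolve $\langle X\rangle^{-d-1}$ with a nonnegative even Schwartz function of compact spectrum, and to dilate. For $0<s\le1$, let
$$
[f]_s(X)=s^{d/2}\|\omega(s(\cdot-X))f\|_{L^2(\R^d)},\qquad [f]=[f]_1,\qquad \omega_s=s^d\omega(s\,\cdot).
$$
Note that $\|[f]_s\|_{L^2(\Omega)}=\|\omega\|_{L^2}\|f\|_{L^2(\Omega)}$.

\begin{lemma}\label{lem:basic}
Let $0<s\le1$, and let $\sigma$ be a symbol with $|(s\partial_\xi)^a\sigma|\le1$ for $|a|\le 2d+2$. Its values may be operators between Hilbert spaces.
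\begin{itemize}
\item[(i)] $[\sigma(D)f]_s\le C[f]_s$.
\item[(ii)] If $\sigma$ is supported in $\{|\xi|\le2s\}$, then $[\sigma(D)f]_s\le C\omega_s*|f|$.
\item[(iii)] If $f$ has spectrum in a ball of radius $r\ge1$, then $|f(X)|\le Cr^{d/2}\langle X-Y\rangle^{d+1}[f](Y)$. If $f$ has spectrum in $\{|\xi|\le2s\}$, then $[f]\le C[f]_s$.
\item[(iv)] $[f]\le C\omega*\|f\|_{L^2(B(\cdot,1))}$ and $\omega_s*|fg|\le C\omega_s*([f][g])$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i) and (ii) we may take $s=1$. Multiplication by $\sigma$ is bounded on $H^{d+1}$, hence on $H^{-d-1}$, and this is (i) on the Fourier side. In (ii), the kernel of $\sigma(D)$ is $O(\langle X\rangle^{-2d-2})$, and we use Minkowski's inequality. For (iii), apply Bernstein's inequality to $\omega(\cdot-Y)f$ and to $\omega(s(\cdot-Y))f$, and use $\omega(X)\le C\omega(sX)(\omega(X)+s^{d+1})$. Finally, (iv) follows from $\omega_s\le C\omega_s*1_{B(0,1)}$ by the Minkowski and Cauchy-Schwarz inequalities.
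\end{proof}

Let $R=2^{n_0}\ge8$. It will be fixed in Lemma \ref{lem:com}, and the constants $C$ do not depend on it. Put
$$
r_n=2^n\quad(n\le n_0),\qquad r_{n+1}=(1+R^{-1})r_n\quad(n\ge n_0),\qquad s_n=\min(1,r_n).
$$
Take a smooth nonincreasing $\theta$ with $\theta=1$ on $(-\infty,0]$ and $\theta=0$ on $[1,\infty)$. For $n\in\Z$, let
$$
S_n=\theta\Big(\frac{|D|-r_n}{r_{n+1}-r_n}\Big),\qquad P_n=S_n-S_{n-1}=\chi_n(D).
$$
Then $\chi_n$ is supported in $\{r_{n-1}\le|\xi|\le r_{n+1}\}$ and $|(s_n\partial)^a\chi_n|\le C_a$. We call $n$ \emph{thin} if $n>n_0$. In that case $\big||\xi|-r_n\big|\le r_n/R$ on the support, and $|\partial^a\chi_n|\le C_a(R/r_n)^{|a|}$.

For sequences indexed by $n\ge0$ or $n\ge1$, we write $\|\alpha\|_N^2=\sum r_n^{2N}\alpha_n^2$. Since $\sum_{n\ge0}r_n^{-1}\le3$ and $2N\ge d+3$, we have
\begin{align}\label{eq:l1}
\sum_{n\ge0}r_n^{\frac d2+1}|\alpha_n|\le C\|\alpha\|_N .
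\end{align}

Let $Q_0=S_0$ and $Q_j=P_j$ for $j\ge1$. We set $u_n^\pm=\sum_{j\ge0,\ r_j\le r_n/R}Q_jz_\pm$ if $n$ is thin, and $u_n^\pm=0$ otherwise. Then $w_\pm=P_nz_\pm$ satisfy
\begin{align}\label{eq:w}
\partial_tw_\pm\mp\partial_xw_\pm+u_n^\mp\cdot\nabla w_\pm-\mu_1\Delta w_\pm-\mu_2\Delta w_\mp=F_n^\pm,
\end{align}
where $F_n^\pm=u_n^\mp\cdot\nabla P_nz_\pm-P_n\PP(z_\mp\cdot\nabla z_\pm)$. We introduce
$$
\rho_n^\pm=[P_nz_\pm]_{s_n},\qquad G_n^\pm=[F_n^\pm]_{s_n}+[u_n^\mp\otimes P_nz_\pm],
$$
and write $\rho_n=\rho_n^++\rho_n^-$, $G_n=G_n^++G_n^-$. The local energy inequality states that $p_\pm=(\rho_n^\pm)^2$ satisfy
\begin{align}\label{eq:local}
\partial_t(p_++p_-)-\partial_x(p_+-p_-)+\tfrac14\mu_0r_n^2(p_++p_-)\le2\sum_\pm G_n^\pm\rho_n^\pm .
\end{align}

To prove it, let $\varpi=s_n^{d/2}\omega(s_n(\cdot-X))$ and $(f,g)=\int\varpi^2f\cdot g$. Then $(\partial_t\mp\partial_x)p_\pm=2(w_\pm,(\partial_t\mp\partial_x)w_\pm)$. As $u_n^\mp$ is divergence-free, integration by parts gives
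\begin{align}\label{eq:transport}
|(w_\pm,u_n^\mp\cdot\nabla w_\pm)|\le[u_n^\mp\otimes w_\pm]\,\rho_n^\pm .
\end{align}
If $f$ has spectrum in $\{|\xi|\ge r_n/2\}$, then $\varpi f$ has spectrum in $\{|\xi|\ge3r_n/8\}$. Hence
$$
-(f,\Delta f)=\|\nabla(\varpi f)\|_{L^2}^2-\||\nabla\varpi|f\|_{L^2}^2\ge\tfrac18r_n^2(f,f).
$$
Now \eqref{eq:local} follows from the identity
$$
2\sum_\pm(w_\pm,\mu_1\Delta w_\pm+\mu_2\Delta w_\mp)=\nu\big(w_++w_-,\Delta(w_++w_-)\big)+\mu\big(w_+-w_-,\Delta(w_+-w_-)\big).
$$
If $\nu=\mu$, the same computation gives \eqref{eq:local} with the terms of either sign deleted.\smallskip

We turn to the estimate of $G_n^\pm$. Let $\cA_0=\{|\xi|\le2\}$ and $\cA_j=\{r_{j-1}\le|\xi|\le r_{j+1}\}$ for $j\ge1$. For $j,l\ge0$, with $i=\min(j,l)$ and $i'=\max(j,l)$, put
$$
V_{jl}=r_i^{d-1}\min(r_i,\ r_{i'+1}-r_{i'-1}).
$$
For $n\ge1$, we write $n\sim(j,l)$ if $\operatorname{dist}(\cA_n,\cA_{i'})\le2r_i$. In this case
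\begin{align}\label{eq:sim}
r_n\le8r_{i'},\qquad\text{and}\qquad r_n\ge r_l/8\quad\text{if }r_l\ge8r_j .
\end{align}

\begin{lemma}\label{lem:bil}
Let $f,g$ have spectra in $\cA_j,\cA_l$, and let $\cA^*$ denote the $3\sqrt d$-neighborhood of a set $\cA$. Let $\mathcal B$ be a bilinear Fourier multiplier with values in a Hilbert space. If the derivatives of order at most $4d+4$ of its symbol are bounded by $1$ on $\cA_j^*\times\cA_l^*$, then
$$
\|\mathcal B(f,g)\|_{L^2(B(Y,1))}\le CV_{jl}^{1/2}[f](Y)[g](Y).
$$
\end{lemma}

\begin{proof}
Using a smooth partition of unity, write $f=\sum_{a\in\Z^d}f_a$, where $f_a$ has spectrum in $a+[-1,1]^d$, and decompose $g$ in the same way. Lemma \ref{lem:basic}(i) gives $\sum_a[f_a]^2\le C[f]^2$. The symbol, cut off near $(a,a')$, has a kernel bounded by $C\langle X_1\rangle^{-2d-2}\langle X_2\rangle^{-2d-2}$. By Lemma \ref{lem:basic}(iii),
$$
|\mathcal B(f_a,g_{a'})(X)|\le C\langle X-Y\rangle^{2d+2}[f_a](Y)[g_{a'}](Y).
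$$
The spectrum of $\omega(\cdot-Y)^3\mathcal B(f_a,g_{a'})$ lies within a bounded distance of $a+a'$. By almost orthogonality,
$$
\|\omega(\cdot-Y)^3\mathcal B(f,g)\|_{L^2}^2\le C\sum_{\zeta\in\Z^d}\Big(\sum_{a+a'=\zeta}[f_a](Y)[g_{a'}](Y)\Big)^2 .
$$
The inner sum has at most $|\cA_j^*\cap(\zeta-\cA_l^*)|$ nonzero terms. This measure is at most $CV_{jl}$, because the part of any sphere inside a ball of radius $Cr_i$ has area at most $Cr_i^{d-1}$. We conclude by the Cauchy-Schwarz inequality.
\end{proof}

Define
$$
U_0^\pm=[S_0z_\pm],\qquad W_0^\pm=\sum_{l\le0}r_l\rho_l^\pm,\qquad U_j^\pm=W_j^\pm=\rho_j^\pm\quad(j\ge1).
$$
Then $[Q_jz_\pm]=U_j^\pm$ and $[\nabla Q_lz_\pm]\le Cr_lW_l^\pm$ for $j,l\ge0$.

\begin{lemma}\label{lem:G}
For $n\le0$, we have
\begin{align}\label{eq:G-low}
G_n^\pm\le Cr_n^{1/2}\,\omega_{r_n}*\Big([z_\mp]\sum_{l\in\Z}s_l^{1/2}\rho_l^\pm\Big).
\end{align}
For $n\ge1$, we have $G_n^\pm\le C\omega*\sum_{j,l\ge0}G_{n,jl}^\pm$, where $G_{n,jl}^\pm\ge0$ vanishes unless $n\sim(j,l)$, and
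\begin{align}\label{eq:G-high}
\Big(\sum_{n\ge1}(G_{n,jl}^\pm)^2\Big)^{1/2}\le C\min(r_l,Rr_j)\,V_{jl}^{1/2}\,U_j^\mp W_l^\pm .
\end{align}
\end{lemma}

\begin{proof}
For $n\le0$, we have $F_n^\pm=-\sum_lP_n\PP(z_\mp\cdot\nabla P_lz_\pm)$. Each term can also be written in divergence form. By Lemma \ref{lem:basic}, its contribution to $G_n^\pm$ is at most $C\min(r_n,r_l)\,\omega_{r_n}*([z_\mp]\rho_l^\pm)$. Since $\min(r_n,r_l)\le r_n^{1/2}s_l^{1/2}$, this gives \eqref{eq:G-low}.

Let $n\ge1$. Put $\iota_{nj}=1$ if $n$ is thin and $r_j\le r_n/R$, and $\iota_{nj}=0$ otherwise. Since $\PP z_\pm=z_\pm$, we have $F_n^\pm=\sum_{j,l\ge0}F_{n,jl}^\pm$ with
$$
F_{n,jl}^\pm=\iota_{nj}\,Q_jz_\mp\cdot\nabla P_n\PP Q_lz_\pm-P_n\PP(Q_jz_\mp\cdot\nabla Q_lz_\pm).
$$
In view of Lemma \ref{lem:basic}(iv), we take
$$
G_{n,jl}^\pm(Y)=\|F_{n,jl}^\pm\|_{L^2(B(Y,1))}+\iota_{nj}1_{l=n}\|Q_jz_\mp\otimes Q_lz_\pm\|_{L^2(B(Y,1))},
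$$
which vanishes unless $n\sim(j,l)$. The second term obeys \eqref{eq:G-high} by Lemma \ref{lem:bil}.

The family $(F_{n,jl}^\pm)_{n\sim(j,l)}$ is an $\ell^2$-valued bilinear multiplier applied to $(Q_jz_\mp,\nabla Q_lz_\pm)$. Its symbol is $\big(\iota_{nj}\Pi_n(\eta)-\Pi_n(\xi+\eta)\big)_n$, where $\Pi_n$ is the symbol of $P_n\PP$. Near each point only boundedly many components are nonzero, so the symbol and its derivatives are $O(1)$. If $r_l>8Rr_j$, then \eqref{eq:sim} shows that every $n\sim(j,l)$ is thin and has $\iota_{nj}=1$. By the mean value theorem, the symbol and its derivatives are then $O(Rr_j/r_l)$ for $\xi\in\cA_j^*$. In both cases Lemma \ref{lem:bil} gives \eqref{eq:G-high}.
\end{proof}

The sums over $j,l$ will be handled by the following inequality.

\begin{lemma}\label{lem:sum}
For nonnegative sequences $\alpha,\alpha',\alpha''$,
$$
\sum_{j,l\ge0}\min(r_j,r_l)V_{jl}^{1/2}\alpha_j\alpha'_l\Big(\sum_{n\sim(j,l)}r_n^{2N}(\alpha_n'')^2\Big)^{1/2}\le C\|\alpha\|_N\|\alpha'\|_N\|\alpha''\|_{\ell^2}.
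$$
\end{lemma}

\begin{proof}
By symmetry, it suffices to consider $l\ge j$. We claim that, for fixed $j$ and $n$,
$$
\sum_{l\ge j:\ n\sim(j,l)}V_{jl}\le Cr_j^d .
$$
Each term with $l=0$ or $|l-n|\le1$ is at most $r_j^d$. For any other $l$ in the sum, $[r_{l-1},r_{l+1}]$ contains an interval of length $r_j^{1-d}V_{jl}$ lying within distance $3r_j$ of $r_{n-1}$ or $r_{n+1}$. These intervals have bounded overlap, which proves the claim.

By \eqref{eq:sim}, the Cauchy-Schwarz inequality and the claim, the sum over $l\ge j$ is at most $Cr_j^{\frac d2+1}\alpha_j\|\alpha'\|_N\|\alpha''\|_{\ell^2}$. It remains to use \eqref{eq:l1}.
\end{proof}

From now on, $\|\cdot\|_1$ and $\iint$ denote the $L^1$ norm and the integral over $(t,x)\in[0,T]\times\R$, with $y$ fixed. The quantity to be controlled is
$$
\cN(T)=\sup_y\big\|(\|G_n\|_1)_{n\ge1}\big\|_N+\sup_y\sup_{n\le0}r_n^{-1/2}\|G_n\|_1 .
$$
Let $\varrho^2=\|U^+\|_N^2+\|U^-\|_N^2$. Lemma \ref{lem:basic} and \eqref{eq:l1} imply
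\begin{align}\label{eq:varrho}
|z|\le C\varrho\le C\omega*\|z\|_{H^N(B(\cdot,1))},\qquad \rho_n\le C\omega_{r_n}*|z|\quad(n\le0).
\end{align}
We close this section with a qualitative statement.

\begin{lemma}\label{lem:finite}
We have $\sup_{t\le T}\sup_y\int_\R\varrho\,dx<\infty$ and
$$
\sum_{n\in\Z}\max(1,r_n)^{2N}\int_0^T\!\!\int_\Omega G_n\rho_n<\infty .
$$
Moreover, $\cN$ is finite and continuous on $[0,T^*)$, and $\cN(0)=0$.
\end{lemma}

\begin{proof}
Here $C_T$ may depend on $T,R,\nu,\mu$ and the solution. On $[0,T]\times\Omega$ we have $\varrho+\|W^\pm\|_N\le C_T$. We apply Lemmas \ref{lem:G} and \ref{lem:sum} pointwise for $n\ge1$, and use the divergence form of $F_n^\pm$ for $n\le0$. This gives
\begin{align}\label{eq:crude}
\|(G_n)_{n\ge1}\|_N\le C_T\,\omega*\varrho,\qquad G_n\le C_Tr_n\,\omega_{r_n}*\varrho\quad(n\le0).
\end{align}
Let $\omega_*=\sum_{n\le0}r_n\omega_{r_n}\in L^1(\R^d)$. The equation gives $[\partial_tS_0z]\le C_T(\varrho+\omega_**\varrho)$. Combining this with \eqref{eq:local} for $n\ge1$ and with $|\partial_xp_\pm|\le p_\pm$, we get
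$$
\varrho(t)\le\varrho(0)+C_T\int_0^t(\varrho+\omega_**\varrho)\,dt' .
$$
As $\varrho$ is bounded, this inequality can be iterated, and $\sup_y\int\varrho(t)\,dx\le CJe^{C_Tt}$ follows. The other assertions are consequences of this bound, \eqref{eq:varrho} and \eqref{eq:crude}. In particular, $\cN$ is locally Lipschitz.
\end{proof}

\section{Comparison with the telegraph system}

The system $(\partial_t\mp\partial_x)f_\pm=\beta f_\mp$ on the line has the classical fundamental matrix (see \cite{Go})
\begin{gather*}
\cT_\beta=\begin{pmatrix}\delta_0(x+t)&0\\0&\delta_0(x-t)\end{pmatrix}+\cT_\beta^{\rm reg},\\
\cT_\beta^{\rm reg}=\frac\beta2\begin{pmatrix}\frac{t-x}{\vartheta}I_1(\beta\vartheta)&I_0(\beta\vartheta)\\ I_0(\beta\vartheta)&\frac{t+x}{\vartheta}I_1(\beta\vartheta)\end{pmatrix}1_{|x|<t}.
\end{gather*}
Here $\vartheta=\sqrt{t^2-x^2}$, $\delta_0$ is the Dirac mass, and $I_0,I_1$ are the modified Bessel functions. The entries $\cT_\beta^{\pm\pm}$, $\cT_\beta^{\pm\mp}$ are nonnegative when $\beta\ge0$.

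Given $r>0$, we always take $\beta=|\mu_2|r^2$, so that
$$\mu_1r^2=\mu_0r^2+\beta\le\Lambda^2\mu_0r^2.$$
With $\gamma=1/128$, we define for $t>0$
$$
H_r=\frac{\beta}{\sqrt{1+\beta t}}\,e^{-\gamma\beta x^2/t-\gamma\mu_0r^2t}\,1_{|x|<t},\qquad K_r^\pm=e^{-\gamma\mu_0r^2t}\delta_0(x\pm t)+H_r .
$$

\begin{lemma}\label{lem:kernel}
If $\zeta\in\mathbb C$, $\operatorname{Re}\zeta\ge1/32$ and $|\zeta|\le32$, then
\begin{align}\label{eq:ker1}
\big|e^{-\mu_1r^2\zeta t}\,\cT^{\rm reg}_{\beta\zeta}(t,x)\big|\le CH_r(t,x).
\end{align}
Moreover, the measures $\cT_\beta^{\pm\pm}(t)-\cT_\beta^{\mp\pm}(t)$ have total variation at most $Ce^{\beta t}(1+\beta t)^{-1/2}$.
\end{lemma}

\begin{proof}
We may assume $\beta>0$. We use the standard bounds
$$
|I_0(w)|\le\frac{Ce^{\operatorname{Re}w}}{(1+|w|)^{1/2}},\qquad \Big|\frac{I_1(w)}w\Big|\le\frac{Ce^{\operatorname{Re}w}}{(1+|w|)^{3/2}}\qquad(\operatorname{Re}w\ge0),
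$$
and $|I_1(w)-I_0(w)|\le C(1+w)^{-3/2}e^w$ for $w\ge0$. Since $1+\beta t\le(1+\beta\vartheta)(1+\beta(t-\vartheta))$ and $t-\vartheta\ge x^2/(2t)$, we have
\begin{align}\label{eq:gauss}
(1+\beta\vartheta)^{-3/2}e^{-\beta(t-\vartheta)/32}\le C(1+\beta t)^{-3/2}e^{-\gamma\beta x^2/t}.
\end{align}
The Bessel bounds show that $|e^{-\beta\zeta t}\cT^{\rm reg}_{\beta\zeta}|$ is at most $C\beta(1+\beta t)$ times the left side of \eqref{eq:gauss}. This proves \eqref{eq:ker1}.

Next, $|t\mp x-\vartheta|\le2|x|$, so that
$$
\beta e^{-\beta t}\Big|\frac{t\mp x}\vartheta I_1(\beta\vartheta)-I_0(\beta\vartheta)\Big|\le C\beta(1+\beta|x|)(1+\beta t)^{-3/2}e^{-\gamma\beta x^2/t}.
$$
The integral of the right side in $x$ is at most $C(1+\beta t)^{-1/2}$, and so is the Dirac contribution $e^{-\beta t}$.
\end{proof}

We now introduce two norms for nonnegative functions on $[0,T]\times\R$. Divide $[0,T]$ into consecutive intervals $I$ of length $\tau_r=(\mu_0r^2)^{-1}$, the last one being possibly shorter. Put
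\begin{align*}
\|f\|_{D_r^\pm}&=\sum_I\Big(\sup_{t\in I}\int_\R f(t,x)\,dx+\sup_{x_0\in\R}\int_If(t,x_0\pm t)\,dt\Big),\\
\|f\|_{E_r^\pm}&=\max_I\ \inf\big(\|\phi\|_{L^1(\R)}+\|\psi\|_{L^1(I)}\big).
\end{align*}
The infimum is over all $\phi,\psi\ge0$ such that $f\le\phi(x\pm t)+\psi(t)$ on $I\times\R$. Both norms are monotone, countably subadditive and invariant under translations in $x$. By Fubini's theorem,
\begin{align}\label{eq:dual}
\iint fg\le\|f\|_{D_r^\pm}\|g\|_{E_r^\mp}.
\end{align}

By a \emph{source} we mean a measure $g=g_0(x)\delta_0(t)+g_1(t,x)$ on $[0,T]\times\R$, with $g_0,g_1$ nonnegative and integrable. Its mass is denoted by $|g|$, and $\star$ is the convolution in $(t,x)$.

\begin{lemma}\label{lem:DE}
For every source $g$ and all $r,r'>0$,
\begin{gather*}
\|K_r^\pm\star g\|_{D_r^\pm}\le C|g|,\qquad \|H_r\star g\|_{E_{r'}^\pm}\le C\Lambda\min(1,r/r')|g|,\\
\|K_r^\pm\star g\|_{E_{r'}^\pm}\le C\big(1+\Lambda\min(1,r/r')\big)|g|.
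\end{gather*}
\end{lemma}

\begin{proof}
We have $H_r\le e^{-\gamma t/\tau_r}\sqrt{\beta/t}\,e^{-\gamma\beta x^2/t}$. Hence $\|H_r(t)\|_{L^1(\R)}\le Ce^{-\gamma t/\tau_r}$. A line of slope $\pm1$ meeting the cone $|x|<t$ has the form $x=\pm(t-t_0)$ with $t_0>0$. The substitution $s=(t-t_0)/\sqrt t$, for which $ds/dt\ge1/(2\sqrt t)$, gives
$$
\int_0^\infty\sqrt{\beta/t}\;e^{-\gamma\beta(t-t_0)^2/t}\,dt\le C .
$$
The Dirac part of $K_r^\pm$ is transversal to the lines $x=x_0\pm t$. Therefore the contribution of $I$ to $\|K_r^\pm\star g\|_{D_r^\pm}$ is at most $C\int e^{-\gamma\operatorname{dist}(t',I)/\tau_r}dg(t',x')$. Summing over $I$ gives the first bound.

The function $H_r\star g$ is bounded by
$$
\psi(t)=\int_{t'<t}\sqrt{\frac{\beta}{t-t'}}\;e^{-\gamma(t-t')/\tau_r}\,dg(t',x').
$$
On an interval of length at most $\tau_{r'}$, the integral of $\psi$ is at most $C\sqrt{\beta\min(\tau_r,\tau_{r'})}\,|g|$. This is the second bound. The Dirac part of $K_r^\pm\star g$ is bounded by a function $\phi(x\pm t)$ with $\|\phi\|_{L^1}=|g|$, and the third bound follows.
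\end{proof}

Let
$$m_n(y)=\|\rho_n(0,\cdot,y)\|_{L^1(\R)}+\|G_n\|_1,\qquad M=J+\cN(T).$$
By \eqref{eq:varrho} and Minkowski's inequality, for every $y$,
\begin{align}\label{eq:m}
\|(m_n)_{n\ge1}\|_N\le CM,\qquad m_n\le CM\quad(n\le0).
\end{align}
The next lemma is the main step of the proof.

\begin{lemma}\label{lem:com}
One can choose $R$ with $\Lambda\le R\le C\Lambda$ so that the following holds. For each $n\in\Z$ and each $y$, there is a source $g$ such that $|g|\le Cm_n(y)$ and $\rho_n^\pm(\cdot,\cdot,y)\le K_{r_n}^\pm\star g$.
\end{lemma}

\begin{proof}
Write $r=r_n$ and drop the index $n$. If $\mu_2>0$, we change the signs of $w_-$ and $F^-$. In all cases, \eqref{eq:w} becomes
\begin{align}\label{eq:w2}
(\partial_t\mp\partial_x+u^\mp\cdot\nabla)w_\pm=\mu_0\Delta w_\pm+|\mu_2|\Delta(w_\pm-w_\mp)+F^\pm .
\end{align}

{\bf Step 1.} The case $n\le n_0$.

Here $u^\pm=0$, and the solution operator of \eqref{eq:w2} has the symbol
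$$
e^{-\mu_1|\xi|^2t}\int_\R e^{-i\xi_1x'}\,\cT_{|\mu_2||\xi|^2}(t,x')\,dx' .
$$
It is thus a superposition of translations by $x'B_0$, each composed with a Fourier multiplier. We may insert a smooth cut-off $\tilde\chi(\xi/r)$, where $\tilde\chi=1$ for $\frac12\le|\xi|\le2$ and $\tilde\chi$ is supported in $\frac14\le|\xi|\le4$. By \eqref{eq:ker1} and Cauchy's estimates in the variable $\zeta=|\xi|^2/r^2$,
$$
\Big|(r\partial_\xi)^a\Big(\tilde\chi(\xi/r)e^{-\mu_1|\xi|^2t}\,\cT^{\rm reg}_{|\mu_2||\xi|^2}(t,x')\Big)\Big|\le C_aH_r(t,x').
$$
The multiplier $\tilde\chi(\xi/r)e^{-\mu_1|\xi|^2t}$ of the Dirac part obeys the same bounds with $e^{-\gamma\mu_0r^2t}$ in place of $H_r$. Duhamel's formula, Minkowski's inequality and Lemma \ref{lem:basic}(i) give the assertion with $g=C(\rho(0)\delta_0(t)+G)$. Removing the Dirac part of the free evolution, we also get
\begin{align}\label{eq:converted}
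\big[P_nz_\pm-e^{t(\pm\partial_x+\mu_1\Delta)}P_nz_\pm(0)\big]_{s_n}\le CH_r\star(\rho(0)\delta_0(t))+CK_r^\pm\star G .
\end{align}

{\bf Step 2.} The amplitude equations for thin $n$.

For fixed $y$, the maps $\mathsf w_\pm(t,x)=\omega(\cdot)\,w_\pm(t,\cdot+(x,y))$ are of class $C^1$ with values in $L^2(\R^d)$, and $\rho^\pm=\|\mathsf w_\pm\|_{L^2}$. Write $\mathsf w_\pm=\rho^\pm e_\pm$ with $\|e_\pm\|_{L^2}=1$, taking a fixed unit vector where $\rho^\pm=0$. The functions $\rho^\pm$ are locally Lipschitz, and almost everywhere
$$
(\partial_t\mp\partial_x)\rho^\pm=\big(e_\pm,(\partial_t\mp\partial_x)\mathsf w_\pm\big)_{L^2}.
$$
Indeed, both sides vanish at any zero of $\rho^\pm$ where $\rho^\pm$ is differentiable.

Since $r/R\ge1$, Lemma \ref{lem:basic}(i) gives $[(\Delta+r^2)f]\le Cr^2R^{-1}[f]$ whenever $f$ has spectrum in $\cA_n$. The transport term is controlled by \eqref{eq:transport}. It vanishes where $\rho^\pm=0$, because then $w_\pm(t)\equiv0$. With $\eta=1-(e_+,e_-)_{L^2}\ge0$, we deduce from \eqref{eq:w2} that
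\begin{gather}
(\partial_t\mp\partial_x+\mu_0r^2)\rho^\pm+\beta(\rho^\pm-\rho^\mp)=-\beta\eta\rho^\mp+\cR_\pm,\label{eq:amp}\\
|\cR_\pm|\le CR^{-1}\big(\mu_0r^2\rho+\beta[w_+-w_-]\big)+G.\label{eq:rem}
\end{gather}

{\bf Step 3.} Absorption of the error.

Let $\mathfrak m=\|\rho(0)\|_{L^1(\R)}+\|\cR_+\|_1+\|\cR_-\|_1$, which is finite by Lemma \ref{lem:finite}. Adding the two equations \eqref{eq:amp} and integrating, we get
\begin{align}\label{eq:mass}
\mu_0r^2\|\rho\|_1+\beta\|\eta\rho\|_1\le\mathfrak m .
\end{align}
So the data and the right sides of \eqref{eq:amp} have total $L^1$ norm at most $2\mathfrak m$. The fundamental matrix of the left side is $e^{-(\mu_0r^2+\beta)t}\cT_\beta$. By Duhamel's formula and the second part of Lemma \ref{lem:kernel},
$$
\beta\|\rho^+-\rho^-\|_1\le C\mathfrak m\int_0^\infty\sqrt{\beta/t}\;e^{-\mu_0r^2t}\,dt\le C\Lambda\mathfrak m .
$$
Moreover, $[w_+-w_-]^2=(\rho^+-\rho^-)^2+2\eta\rho^+\rho^-$, whence $[w_+-w_-]\le|\rho^+-\rho^-|+\sqrt\eta\,\rho$. By \eqref{eq:mass},
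$$
\beta\|\sqrt\eta\,\rho\|_1\le(\beta\|\rho\|_1)^{1/2}(\beta\|\eta\rho\|_1)^{1/2}\le\Lambda\mathfrak m .
$$
Inserting these bounds into \eqref{eq:rem}, we find $\mathfrak m\le2m_n+C_1\Lambda R^{-1}\mathfrak m$ for some $C_1=C_1(d)\ge4$. We fix the power of two $R\in[2C_1\Lambda,4C_1\Lambda)$. Then $\mathfrak m\le4m_n$. Finally, Duhamel's formula for \eqref{eq:amp}, the positivity of $\cT_\beta$ and \eqref{eq:ker1} give the assertion with $g=C(\rho(0)\delta_0(t)+|\cR_+|+|\cR_-|)$.
\end{proof}

The masses $m_n$ need not be summable over $n\le0$, so the low frequencies have to be estimated together.

\begin{lemma}\label{lem:low}
For every $y$ and $r>0$, we have $\|U_0^\pm\|_{E_r^\pm}\le C\big(1+\Lambda\log(1+r^{-1})\big)M$.
\end{lemma}

\begin{proof}
Let $\Phi(t)=e^{\mu_1t\Delta}S_0z_\pm(0)$. By \eqref{eq:converted}, Lemma \ref{lem:basic}(iii) and Lemma \ref{lem:DE}, the function $[S_0z_\pm-e^{\pm t\partial_x}\Phi]$ has $E_r^\pm$ norm at most
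$$
C\sum_{n\le0}\big(\Lambda\min(1,r_n/r)\,m_n+r_n^{1/2}\cN(T)\big).
$$
This is acceptable, since $\sum_{n\le0}\min(1,r_n/r)\le C\log(1+r^{-1})$.

For $t_0\le t\le t_0+\tau_r$, Lemma \ref{lem:basic} gives
$$
[\Phi(t)]\le[\Phi(t_0)]+C\sum_{n\le0}\min(1,\mu_1r_n^2\tau_r)\,\rho_n(0).
$$
The right side is independent of $t$, and we use it as the function $\phi$ in the definition of $E_r^\pm$. By Minkowski's inequality, $[\Phi(t_0)]\le e^{\mu_1t_0\Delta}U_0^\pm(0)$, whose integral in $x$ is at most $CJ$. Also, $\min(1,\mu_1r_n^2\tau_r)\le\Lambda\min(1,r_n/r)$. The lemma follows.
\end{proof}

We shall also need the analogue of Lemma \ref{lem:com} for the energy.

\begin{lemma}\label{lem:energy}
For every $n\in\Z$ and every $y$,
$$
\sum_\pm\|(\rho_n^\pm)^2\|_{D_{r_n}^\pm}\le C\sum_\pm\Big(\|\rho_n^\pm(0,\cdot,y)\|_{L^2(\R)}^2+\iint G_n^\pm\rho_n^\pm\Big).
$$
If $\nu=\mu$, this holds for each sign separately.
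\end{lemma}

\begin{proof}
Let $e(t)=\int(p_++p_-)dx$, and let $f(t)$ be the integral in $x$ of the right side of \eqref{eq:local}. Then $e'+e/(4\tau_{r_n})\le f$, which gives $\sum_I\sup_Ie\le C(e(0)+\int_0^Tf)$. Integrating \eqref{eq:local} over the region $\{t\in I,\ \pm(x-x_0)>t\}$, we obtain
$$2\int_Ip_\pm(t,x_0\pm t)\,dt\le\sup_Ie+\int_If.$$
It remains to sum over $I$. If $\nu=\mu$, we use \eqref{eq:local} for one sign only.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

For fixed $y$, put $\alpha_0=M$ and $\alpha_j=m_j(y)$ for $j\ge1$. Then $\|\alpha\|_N\le CM$ by \eqref{eq:m}. For $j\ge0$ and $l\in\Z$, let
$$
\Gamma_{jl}=1+\Lambda\min(1,r_j/r_l),\qquad \lambda_l=1+\max(-l,0).
$$
Lemmas \ref{lem:DE}--\ref{lem:low} and the inequality $[z_\pm]\le\sum_{j\ge0}U_j^\pm$ give
\begin{gather}
\|\rho_l^\pm\|_{D_{r_l}^\pm}\le Cm_l,\label{eq:D}\\
\|U_j^\pm\|_{E_{r_l}^\pm}\le C\lambda_l\Gamma_{jl}\alpha_j,\qquad \|[z_\pm]\|_{E_{r_l}^\pm}\le C\lambda_l\Lambda M.\label{eq:E}
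\end{gather}
Since $R\le C\Lambda$, for $j,l\ge0$ we have
\begin{align}\label{eq:key}
\min(r_l,Rr_j)\,\Gamma_{jl}\le C\Lambda\min(r_j,r_l).
\end{align}
Thus the thin shells and the repeated interactions together cost only one factor $\Lambda$.\smallskip

{\bf Step 1.} Estimate of $\cN$.

By \eqref{eq:dual}, \eqref{eq:D} and \eqref{eq:E},
$$\iint U_j^\mp W_l^\pm\le C\Gamma_{jl}\alpha_j\alpha_l\qquad(j,l\ge0).$$
For $l=0$, we used $\sum_{l'\le0}r_{l'}\lambda_{l'}<\infty$ and $\Gamma_{jl'}=\Gamma_{j0}$ for $l'\le0$. Let $\alpha''\ge0$ with $\|\alpha''\|_{\ell^2}=1$. Then \eqref{eq:G-high}, \eqref{eq:key} and Lemma \ref{lem:sum} yield
\begin{align*}
\sum_{n\ge1}r_n^N\alpha_n''\sum_{j,l}\iint G_{n,jl}^\pm
&\le C\Lambda\sum_{j,l}\min(r_j,r_l)V_{jl}^{1/2}\alpha_j\alpha_l\Big(\sum_{n\sim(j,l)}r_n^{2N}(\alpha_n'')^2\Big)^{1/2}\\
&\le C\Lambda M^2 .
\end{align*}
This bound is uniform in $y$, so it is preserved by convolution with $\omega$. By duality, $\|(\|G_n\|_1)_{n\ge1}\|_N\le C\Lambda M^2$. For $n\le0$, we use \eqref{eq:G-low} and \eqref{eq:l1} in the same way:
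$$
r_n^{-1/2}\|G_n\|_1\le C\Lambda M\sup_y\sum_{l\in\Z}s_l^{1/2}\lambda_lm_l\le C\Lambda M^2 .
$$
We have proved that $\cN(T)\le C_2\Lambda(J+\cN(T))^2$ for all $T<T^*$. If $\Lambda J\le\epsilon_1<1/(4C_2)$, then $\cN$ cannot take the value $J$. By Lemma \ref{lem:finite}, $\cN<J$ on $[0,T^*)$, and hence
\begin{align}\label{eq:small}
\Lambda M\le2\epsilon_1 .
\end{align}

{\bf Step 2.} The $H^N$ estimate.

Let $\tilde\rho_n^\pm=\omega_{s_n}*\rho_n^\pm$, and define
\begin{gather*}
q_n^\pm(y)^2=\|(\rho_n^\pm)^2\|_{D_{r_n}^\pm},\qquad \tilde q_n^\pm(y)^2=\|(\tilde\rho_n^\pm)^2\|_{D_{r_n}^\pm},\\
\cE_\pm=\sum_{n\in\Z}\max(1,r_n)^{2N}\|q_n^\pm\|_{L^2(\Omega')}^2 .
\end{gather*}
As $(\tilde\rho_n^\pm)^2\le C\omega_{s_n}*(\rho_n^\pm)^2$, we have $\|\tilde q_n^\pm\|_{L^2(\Omega')}\le C\|q_n^\pm\|_{L^2(\Omega')}$. Moreover, $\sup_{t\le T}\|z_\pm(t)\|_{H^N}^2\le C\cE_\pm$, and $\cE_\pm$ is finite by Lemmas \ref{lem:finite} and \ref{lem:energy}. We claim that
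\begin{align}\label{eq:cubic}
\sum_{n\in\Z}\max(1,r_n)^{2N}\int_0^T\!\!\int_\Omega G_n^\pm\rho_n^\pm\le C\Lambda M\,\cE_\pm .
\end{align}
We insert the bounds of Lemma \ref{lem:G}, move the convolutions onto $\rho_n^\pm$, and argue for fixed $y$.

Consider first $n\ge1$. Put $\alpha'_l=q_l^\pm$ for $l\ge1$, and $(\alpha'_0)^2=\sum_{l\le0}(q_l^\pm)^2$. By \eqref{eq:sim}, $\Gamma_{jn}\le C\Gamma_{jl}$ whenever $n\sim(j,l)$. Using \eqref{eq:dual}, \eqref{eq:E} and $(W_0^\pm)^2\le2\sum_{l\le0}r_l(\rho_l^\pm)^2$, we get
$$
\iint U_j^\mp(W_l^\pm)^2\le C\Gamma_{jl}\alpha_j(\alpha_l')^2,\qquad \iint U_j^\mp(\tilde\rho_n^\pm)^2\le C\Gamma_{jl}\alpha_j(\tilde q_n^\pm)^2
$$
for such $n$. By \eqref{eq:G-high}, the Cauchy-Schwarz inequality and \eqref{eq:key},
\begin{align*}
\sum_{n\ge1}r_n^{2N}\iint G_{n,jl}^\pm\tilde\rho_n^\pm
&\le C\min(r_l,Rr_j)V_{jl}^{1/2}\iint U_j^\mp W_l^\pm\Big(\sum_{n\sim(j,l)}r_n^{4N}(\tilde\rho_n^\pm)^2\Big)^{1/2}\\
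&\le C\Lambda\min(r_j,r_l)V_{jl}^{1/2}\alpha_j\alpha_l'\Big(\sum_{n\sim(j,l)}r_n^{4N}(\tilde q_n^\pm)^2\Big)^{1/2}.
\end{align*}
By Lemma \ref{lem:sum}, the sum over $j,l$ is at most $C\Lambda M\|\alpha'\|_N\|(\tilde q_n^\pm)_{n\ge1}\|_N$. Its integral over $\Omega'$ is at most $C\Lambda M\cE_\pm$.

For $n\le0$, the Cauchy-Schwarz inequality, \eqref{eq:dual} and \eqref{eq:E} give
$$\iint[z_\mp]\rho_l^\pm\tilde\rho_n^\pm\le C\Lambda M\lambda_l\lambda_nq_l^\pm\tilde q_n^\pm.$$
By \eqref{eq:G-low} and \eqref{eq:l1}, these frequencies contribute at most
$$
C\Lambda M\int_{\Omega'}\Big(\sum_{n\le0}r_n^{1/2}\lambda_n\tilde q_n^\pm\Big)\Big(\sum_{l\in\Z}s_l^{1/2}\lambda_lq_l^\pm\Big)dy\le C\Lambda M\cE_\pm .
$$
This proves \eqref{eq:cubic}.

Now Lemma \ref{lem:energy}, \eqref{eq:small} and \eqref{eq:cubic} imply
$$
\cE_++\cE_-\le C\|z(0)\|_{H^N}^2+C\epsilon_1(\cE_++\cE_-).
$$
For small $\epsilon_1$, we obtain \eqref{eq:bound} on $[0,T]$ for every $T<T^*$. Therefore $T^*=+\infty$. If $\nu=\mu$, the last inequality holds for each sign separately.\smallskip

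{\bf Step 3.} The ideal case.

Let $z$ be the maximal solution for $\nu=\mu=0$. Let $z^\varepsilon$ be the global solution with the same data and $\nu=\mu=\varepsilon>0$. The energy estimate
$$
\frac d{dt}\|z^\varepsilon-z\|_{L^2}^2\le C\|\nabla z\|_{L^\infty}\|z^\varepsilon-z\|_{L^2}^2+\varepsilon\|\nabla z\|_{L^2}^2
$$
shows that $z^\varepsilon(t)\to z(t)$ in $L^2$ for $t<T^*$. By weak lower semicontinuity, $\|z_\pm(t)\|_{H^N}\le C\|z_\pm(0)\|_{H^N}$, and so $T^*=+\infty$. \qed

\section{Proof of Theorem \ref{thm:sharp}}

When the resistivity dominates, the background field acts on the velocity only as a slow diffusion along $B_0$. This is well known in physics \cite{SM}. We use it to let the solution follow an Euler flow whose Sobolev norm grows.\smallskip

{\bf Step 1.} A stability estimate.

Let $U(s,X)$, $0\le s\le S$, be a smooth divergence-free field with
$$
\partial_sU+\PP(U\cdot\nabla U)=\PP\cR,\qquad \partial_xU=\operatorname{div}\Psi .
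$$
For $\varepsilon>0$, let $V(t)=\varepsilon U(\varepsilon t)$, and solve \eqref{eq:MHD} with $v(0)=V(0)$, $b(0)=B_0$. We shall choose $U$ and $\varepsilon$ so that $J\le A\delta$. Suppose, for contradiction, that $\|z(t)\|_{H^N}\le K\|z(0)\|_{H^N}$ on $[0,T^*)$. Then $T^*=+\infty$ and
\begin{align}\label{eq:contra}
\|\varepsilon^{-1}v(S/\varepsilon)\|_{H^N}\le K\|U(0)\|_{H^N}.
\end{align}
The differences $w=v-V$ and $h=b-B_0$ satisfy
\begin{align*}
&\partial_tw+v\cdot\nabla w-\nu\Delta w+\nabla\tilde p=b\cdot\nabla h-w\cdot\nabla V+\nu\Delta V-\varepsilon^2\cR(\varepsilon t),\\
&\partial_th+v\cdot\nabla h-\mu\Delta h=b\cdot\nabla w+h\cdot\nabla V+\partial_xV .
\end{align*}
In the energy estimate, we integrate by parts in the terms $\nu\Delta V$ and $\partial_xV$ and use the dissipation. For $e(s)=\varepsilon^{-2}\|(w,h)(s/\varepsilon)\|_{L^2}^2$, this gives $e(0)=0$ and
\begin{align}\label{eq:rel}
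e'\le(2\|\nabla U\|_{L^\infty}+1)e+\|\cR\|_{L^2}^2+\frac\nu\varepsilon\|\nabla U\|_{L^2}^2+\frac1{\varepsilon\mu}\|\Psi\|_{L^2}^2 .
\end{align}

{\bf Step 2.} The case $d\ge3$.

We localize a shear flow of DiPerna-Majda \cite{DM}. For a large parameter $\kappa$, set
$$
\varepsilon=\kappa\delta^2\mu,\qquad L=\frac\kappa{\delta\mu}\ge\kappa .
$$
Let $\chi=\chi_*(X'/L)$, where $X'$ denotes the first $k$ coordinates and $\chi_*\in C_c^\infty(\R^k)$ equals $1$ on $[-1,1]^k$. Define
\begin{gather*}
\phi=\chi\sin(y_1-s\chi\cos y_2),\qquad \psi=\chi\sin y_2,\\
U=(\partial_{y_1}\phi,\ \partial_{y_2}\psi-\partial_x\phi,\ -\partial_{y_1}\psi,\ 0,\dots,0).
\end{gather*}
Then $U$ is divergence-free and supported in a set of measure at most $CL^k$. For $s\le S$,
$$
U=\big(\chi\cos(y_1-s\chi\cos y_2),\ \chi\cos y_2,\ 0,\dots,0\big)+O_S(L^{-1}),
$$
and the derivatives of the error are also $O_S(L^{-1})$. When $\chi$ is constant, the leading term solves $\partial_sU+U\cdot\nabla U=0$. Hence $\cR=\partial_sU+U\cdot\nabla U$ is $O_S(L^{-1})$. We can take $\Psi$ with entries $0,\pm\partial_x\phi,\pm\partial_x\psi$, which are $O_S(L^{-1})$ as well. Since $\nu/\varepsilon\le\kappa^{-1}$ and $\varepsilon\mu L^2=\kappa^3$, \eqref{eq:rel} gives $e(S)\le C_SL^k/\kappa$.

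We have $\|U(0)\|_{H^N}\le CL^{k/2}$ and $\|U(S)\|_{H^2}\le C_SL^{k/2}$. Looking at the region where $\chi=1$, we also find $\|\nabla U(S)\|_{L^2}\ge cSL^{k/2}$ with $c>0$ independent of $S$. We apply $\|\nabla f\|_{L^2}^2\le C\|f\|_{L^2}\|f\|_{H^2}$ to $f=\varepsilon^{-1}w(S/\varepsilon)$ and use \eqref{eq:contra}. This leads to
$$
cS\le CK+C_{S,K}\,\kappa^{-1/4}.
$$
This is false if we first take $S$ and then $\kappa$ large, depending only on $K,d,k,N$. Since $J\le C\varepsilon L=C\kappa^2\delta$, the theorem holds with $A=C\kappa^2$.\smallskip

{\bf Step 3.} The case $d=2$.

We claim that there are $S>0$ and a solution $U$ of the Euler equations in $\Omega$ such that
\begin{align}\label{eq:Euler}
U(0)\in C_c^\infty(\Omega),\qquad \|U(S)\|_{H^N}>K\|U(0)\|_{H^N}.
\end{align}
Granting this, we use Step 1 with $\cR=0$, $\Psi=U\otimes B_0$ and $\varepsilon=\kappa\delta$. As $\delta\mu=1$, both $\nu/\varepsilon$ and $1/(\varepsilon\mu)$ are at most $\kappa^{-1}$. So $e(S)\le C_U/\kappa$. A closed ball of $H^N$ is closed in $L^2$. Therefore \eqref{eq:contra} contradicts \eqref{eq:Euler} when $\kappa$ is large, depending only on $U$ and $K$. Since $J\le C_U\kappa\delta$, the theorem follows.

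To prove the claim, we place a high-frequency perturbation where the flow has a large deformation, an idea used for instance in \cite{BL}. Let $\bar U=a(|X|)X^\perp\not\equiv0$ be a smooth steady vortex supported in $B(0,1)$. Its flow $\bar\Phi_s$ rotates each circle $|X|=r$ by the angle $sa(r)$. Hence there is $c>0$ with the following property: for each $S\ge1$, there are a unit vector $\xi$ and a disc $B\subset B(0,1)$ on which $|(\nabla\bar\Phi_S)^{-T}\xi|\ge cS$. Take $\varphi\in C_c^\infty(B)$ with $\|\varphi\|_{L^2}=1$. Let $U_\lambda$ be the global smooth Euler solution with
$$
U_\lambda(0)=\bar U+\lambda^{-N-1}\nabla^\perp\big(\varphi\cos(\lambda\xi\cdot X)\big).
$$
For large $\lambda$, we have $\|U_\lambda(0)\|_{H^N}\le C$ with $C$ independent of $S$.

If the claim fails, then $\|U_\lambda(s)\|_{H^N}\le CK$ on $[0,S]$. The energy estimate gives $\|U_\lambda-\bar U\|_{L^2}=O(\lambda^{-N})$ on $[0,S]$ as $\lambda\to\infty$. By interpolation, $\|U_\lambda-\bar U\|_{H^1}=O(\lambda^{1-N})$, and $U_\lambda\to\bar U$ in $W^{1,\infty}$ because $N\ge3$. So the flow $\Phi_\lambda$ of $U_\lambda$ at time $S$ converges to $\bar\Phi_S$ in $C^1$.

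The function $g=\operatorname{curl}(U_\lambda-\bar U)$ solves
$$\partial_sg+U_\lambda\cdot\nabla g=-(U_\lambda-\bar U)\cdot\nabla\operatorname{curl}\bar U.$$
Thus $g(S)-g(0)\circ\Phi_\lambda^{-1}$ is $O(\lambda^{-N})$ in $L^2$ and $O(\lambda^{1-N})$ in $H^1$. Since $\Phi_\lambda$ preserves area, for large $\lambda$ we obtain
$$
\|g(S)\|_{L^2}\le\lambda^{1-N},\qquad \|\nabla g(S)\|_{L^2}\ge\tfrac12cS\lambda^{2-N}.
$$
The inequality $\|\nabla g\|_{L^2}^{N-1}\le C\|g\|_{L^2}^{N-2}\|g\|_{H^{N-1}}$ now gives $(cS/2)^{N-1}\le CK$, which is false for large $S$. This proves the claim and the theorem. \qed

\end{document}
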